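\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mm}{\langle\mu\rangle}

\begin{document}

\title{Invariants that intertwine satellite operations\\ detect all knots or almost none}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot invariant that intertwines satellite operations either distinguishes all
oriented knots, or takes exponentially fewer values on the prime knots with at
most $n$ crossings than there are such knots. In the second case it also
confuses some non-invertible prime knot with its inverse. For Vassiliev
invariants, the first case implies that they distinguish all tangles without
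closed components, and in particular all string links.
\end{abstract}

The central question about Vassiliev invariants remains open.

\begin{conjecture} Any two oriented knots are separated by some Vassiliev
invariant. \label{cvass}
\end{conjecture}

Following Kuperberg \cite{K96}, an invariant $V$ of oriented knots
{\em intertwines satellite operations} if $V(J_1)=V(J_2)$ implies
$V(s(J_1))=V(s(J_2))$ for every satellite operation $s$. These operations include
inversion $K\mapsto-K$ and connected sum with a fixed knot. Call $V$
{\em complete} if it distinguishes all oriented knots. Kuperberg proved that an
intertwining invariant which is not complete confuses two prime, unoriented knots,
and that Vassiliev invariants and quantum invariants intertwine satellite
operations. We strengthen his dichotomy in three ways. Let $P_n$ be the number of
prime, unoriented knots with at most $n$ crossings.

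\begin{theorem} Let $V$ intertwine satellite operations. Either $V$ is complete,
or there is a $\theta<1$ such that, for all large $n$, $V$ takes at most
$\theta^nP_n$ values on the prime knots with at most $n$ crossings. \label{thmain}
\end{theorem}

In the second case, all but a fraction $n\theta^{n/2}$ of these unoriented knots
belong to a family of at least $\theta^{-n/2}$ which share both $V$ and the
crossing number. Since $P_n$ grows exponentially, nothing faster than exponential
decay is possible.

\begin{theorem} Let $V$ intertwine satellite operations. If $V$ distinguishes
every non-invertible prime knot from its inverse, then $V$ is complete.
\label{thinv}
\end{theorem}

\begin{theorem} If the Vassiliev invariants with values in a given abelian group
distinguish all oriented knots, then they distinguish all oriented tangles in a
ball that have no closed components. \label{thtangle}
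\end{theorem}

\begin{corollary} The following are equivalent to Conjecture~\ref{cvass}.
Vassiliev invariants together take at least $e^{-o(n)}P_n$ values on the prime
knots with at most $n$ crossings, along some sequence $n\to\infty$. They detect
the orientation of every non-invertible prime knot. They distinguish all string
links.
\end{corollary}

Theorem~\ref{thmain} applies to every incomplete intertwining invariant, whatever
the reason for its failure. The concordance class is one example. The family of
knot Floer homologies $\widehat{HFK}$ of all satellites of a knot is another,
because it is determined by the complex $CFK^-$ of the knot \cite{LOT}, which is
not complete. On the other side of the dichotomy, Biswas and Singh \cite{BiS} have
shown that finite group invariants are complete.

The closest earlier count is that of Kelom\"aki, Lacabanne, Tubbenhauer, Vaz and
Zhang \cite{KLTVZ}, who build on Stoimenow \cite{St}. They prove exponential decay
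for invariants that are unchanged by oriented mutation, among prime
{\em alternating links}, where the flyping theorem gives exact enumeration. Belousov
and Malyutin \cite{BM} inserted 2-cables into minimal diagrams to show that prime
satellite knots do not have density zero. We use such insertions too, inside a
counting scheme that goes back to Kesten \cite{Ke}. The difficulty is that
insertions at different places in a diagram may give the same knot.

We do not decide Conjecture~\ref{cvass}; see \cite{K26} for recent work on whether
Vassiliev invariants detect inversion. We also do not treat knots with exactly
$n$ crossings as a separate population. One cannot replace ``prime'' by
``hyperbolic'' in the dichotomy: the invariant which is constant on satellite
knots, composites included, and is the identity on all other knots intertwines
satellite operations.

\section{Satellite operations}

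We start with Theorem~\ref{thinv}. Suppose that $V(J_1)=V(J_2)$ and $J_1\ne J_2$.
Let $X$ be a non-invertible prime knot such that neither $X$ nor $-X$ is a summand
of $J_1$ or $J_2$. The $(2,1)$-cable operation $c$ is injective, commutes with
inversion, and takes non-trivial knots to prime knots. Put $A_i=c(J_i\#X)$. The
four prime knots $\pm A_1,\pm A_2$ are distinct, so $A=A_1\#-A_2$ is not
invertible. But
$$V(A)=V(A_2\#-A_2)=V(A_2\#-A_1)=V(-A).$$
Thus $c(A)$ is a non-invertible prime knot that $V$ confuses with its inverse.
This proves Theorem~\ref{thinv}.

For Theorem~\ref{thmain}, fix $J_1\ne J_2$ with $V(J_1)=V(J_2)$. After adding a
trefoil to both, they are non-trivial. The letter $C$ denotes various positive
constants that depend only on these knots and on the fixed choices below. We use
four standard facts.

(a) \cite{Bu} In the JSJ decomposition of the exterior of a prime knot $K$, the
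{\em root} piece, the one next to $K$, is hyperbolic, a cable space, or a torus
knot exterior. Each of its other boundary tori is a {\em slot}. A slot bounds the
exterior of a non-trivial knot, whose prime summands are {\em children} of $K$.
Iterating gives a rooted tree with a JSJ piece at each vertex. A {\em leaf} is a
vertex, other than the root, with no slots. Up to isotopy, every essential torus
bounds the exterior of a sum of some of the children in one slot of one vertex.

(b) If $X$ is a knot exterior inside the exterior of $K$, we can {\em untie} it:
replace it by a solid torus in which its longitude bounds. This gives another knot
in $S^3$, and a degree one map of exteriors which is the identity outside $X$ and
abelianizes $\pi_1(X)$.

(c) \cite{BS} The orbifold with cone angle $\pi$ along a prime knot has a JSJ
decomposition along tori and Conway spheres. A hyperbolic suborbifold bounded by
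incompressible Conway spheres is isotopic to one of the pieces. Disjoint
incompressible tori can be isotoped off all such suborbifolds.

(d) \cite{We} The number of JSJ pieces of a knot exterior, or of a closed
irreducible 3-manifold, is at most a constant times the rank of its fundamental
group. Applied to double branched covers, this also bounds the number of pieces in
(c). For a knot with $n$ crossings both numbers are at most $Cn$.

Let $I$ be the trivial tangle with two parallel upward strands. Until
Section~\ref{swall}, a {\em tangle} has two strands, oriented and connected as in
$I$. It is {\em prime} if it has no local knots and its boundary is
incompressible. Let $T_i$ be the tangle made of two parallel copies of the long
knot $J_i$. It is prime \cite{Li}. Replacing $T_1$ by $T_2$ in any knot takes some
$s(J_1)$ to $s(J_2)$, so it preserves $V$.

We put a rigid wrapping around $T_i$. The double of the regular ideal octahedron
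is a hyperbolic orbifold with six cusps and cone angle $\pi$ along twelve edges.
Fill the four equatorial cusps with rational tangles, each joining the upper edge
to the eastern edge and the western edge to the lower edge. Take slopes that are
long and of very different lengths. By orbifold Dehn surgery \cite{DM}, the result
is a hyperbolic orbifold $S$, the {\em shell}, in which the four cores are the
shortest geodesics and have distinct lengths. It consists of $S^2\times[0,1]$ with
four arcs from the outer to the inner sphere. An orientation-preserving isometry
of $S$ fixes each core. It therefore comes from an isometry of the doubled
octahedron that fixes the equatorial cusps and their slopes, and so it is the
identity.

Parametrize the two spheres so that placing a tangle $T$ inside the shell gives a
tangle $S(T)$, and let $G_i=S(T_i)$. Filling the inner cusp with a long rational
tangle gives a hyperbolic tangle $\Theta$, which likewise has no non-trivial
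orientation-preserving isometry. We will use the following property of $G_i$:
\begin{itemize}
\item[$(*)$] A knot that runs through one strand of $G_i$, or through both in the
given direction, is non-trivial.
\end{itemize}
Indeed, it is a satellite of $J_i$ with winding number 1 or 2.

A {\em marked knot} is an oriented knot with disjoint parametrized balls, the
{\em marks}, each of which meets it in $I$. One mark $B_0$ is the {\em base}. The
others are ordered by following the knot from the left strand of $B_0$.
Equivalences preserve the orientations, the base and the parametrizations. A
{\em symmetry} is a self-equivalence; it is the identity on every mark. The
{\em size} is the least number of crossings in a diagram in which the marks are
disjoint discs.

A {\em trivial ball} is a ball that misses the marks and meets the knot in an
unknotted arc. A marked knot is {\em admissible} if the boundary of each mark is
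incompressible from the outside, and every sphere that misses the marks and meets
the knot twice bounds a trivial ball. With two or more marks, the second condition
implies the first, since a compressing disc would yield such a sphere with marks
on both sides. By the usual innermost disc argument \cite{Li}, filling some marks
of an admissible marked knot with prime tangles leaves it admissible, and filling
all of them gives a prime knot. A {\em based knot} is an admissible marked knot
with one mark. We write $\widehat K$ for the based knot $K$ with $\Theta$ in
$B_0$.

An {\em arc} has its ends on the knot and otherwise misses the knot and the marks.
It is {\em trivial} if it lies in a trivial ball. To {\em mark} an arc is to make
a neighborhood of it a new mark. This costs at most $C$ crossings if the arc lies
in a face of the diagram or is the vertical arc at a crossing. Marking non-trivial
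arcs preserves admissibility, because no trivial ball can contain a new mark.

A {\em plug} of a based knot $K$ is a copy of $G_1$ or $G_2$ that misses $B_0$. By
$(*)$ it does not lie in a trivial ball, so its boundary is incompressible on both
sides. By (c), its shell is a JSJ piece of the orbifold of $\widehat K$. The other
hyperbolic pieces inside $G_i$ miss the knot, so plugs are not nested and do not
contain $\Theta$. Hence the plugs form a canonical disjoint family. Each has a
well-defined type $i$ and parametrization, since $S$ is rigid and the strands of
$T_i$ have knot type $J_i$. The {\em skeleton} of $K$ is the marked knot obtained
by making every plug a mark. The based knot is determined by its skeleton and the
word in $\{1,2\}^N$ that lists the types of its $N$ plugs. Changing the type of a
plug does not change the skeleton, because plugs disjoint from it remain plugs.

Let $b_n$ be the number of based knots of size at most $n$, and let $q_n$ be the
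number of their skeletons.

\begin{lemma} There is a $\lambda>1$ such that $b_n\le Cn\lambda^n$ and
$P_n=\lambda^{n+o(n)}$. The invariant $V$ takes at most $Cnq_{n+C}$ values on the
prime knots with at most $n$ crossings. \label{lgrowth}
\end{lemma}

The group of a prime knot is generated by the peripheral subgroup and the crossing
arcs, so some crossing arc is non-trivial. Mark two parallel copies of it, make
one the base, and fill the other with $G_1$. The resulting based knot and the
position of this plug determine the original knot. Its skeleton and that position
determine the value of $V$. By (d), this gives the last assertion and
$P_n\le Cnb_{n+C}$. Similarly $K\mapsto\widehat K$ gives $b_n\le CnP_{n+C}$.

By marking parallel arcs, we also get an admissible marked knot of size at most
$Cj$ with $j$ marks besides the base. The outside of a based knot is a prime
tangle $T$. Fill the $j$ marks with tangles $S(T)$ that come from based knots of
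size at most $r$. The result determines these based knots once we locate $j$
shells among at most $Cjr$ JSJ pieces. Thus
$$b_r^j\le(Cr)^jb_{j(r+C)}.$$
With $\lambda=\liminf b_n^{1/n}$, it follows that $b_r\le Cr\lambda^r$, so the
lower limit is a limit. It is finite since there are exponentially many diagrams,
and it exceeds 1 by \cite{ES}. This proves Lemma~\ref{lgrowth}.

To prove Theorem~\ref{thmain}, it is therefore enough to show that $q_n/\lambda^n$
decays exponentially.

\begin{lemma} Let $F$ be obtained by filling every mark of an admissible marked
knot with $\Theta$. Then the root piece $R$ of $F$ is hyperbolic, and we may assume
that it contains the marks. With a base point in $B_0$, every symmetry acts as the
identity on $\pi_1(R)$. \label{lrigid}
\end{lemma}

By (c), the JSJ tori can be moved off the marks. Then $\partial B_0$ gives an
incompressible four-holed sphere in $R$ with meridional boundary. A cable space or
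a torus knot exterior has no such surface, so $R$ is hyperbolic. A symmetry fixes
pointwise the non-abelian subgroup of $\pi_1(R)$ carried by $B_0$, which lies in
only one vertex group of the JSJ splitting. So it preserves $\pi_1(R)$. By Mostow
rigidity it acts as conjugation by an element of $PSL(2,\mathbb C)$ that
centralizes a non-elementary subgroup, and this element is the identity. This
proves Lemma~\ref{lrigid}.

\section{Hyperbolic manifolds}

The {\em length} of a presentation is the number of generators plus the total
length of the relators. The proof of the next lemma adapts ideas of Cooper
\cite{Co}, White \cite{Wh}, Agol and Liu \cite{AL}, and Burger, Gelander, Lubotzky
and Mozes \cite{BGLM}.

\begin{lemma} Let $m\ge2$. Consider the closed orientable hyperbolic 3-manifolds
$Y$ for which there are a group $H$, with a presentation of length at most $m$,
and a homomorphism $H\to\pi_1(Y)$ that is non-zero on $H_3(\,\cdot\,;\Q)$. They
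have volume at most $Cm$, and there are at most $e^{Cm\log m}$ of them.
\label{lhyp}
\end{lemma}

Let $X$ be a simplicial 2-complex with group $H$ and at most $Cm$ simplices. Map it
to $Y$ by a generic map that is totally geodesic on each simplex. Attach 3-cells
to obtain the 3-skeleton of a $K(H,1)$, and extend the map. Some integral cellular
3-cycle $z$ maps to $d[Y]$ with $d\ne0$. Lift its cells to obtain a finite chain
$Z$ in $\HH^3$ whose boundary consists of lifted triangles.

The translates of $Z$ cover almost every point with total multiplicity $d$. So each
component of the complement of the lifted triangles in $\HH^3$ is enclosed by the
boundary of some lifted 3-cell, and is bounded. Its volume is at most half the area
of its boundary. Since a triangle has area at most $\pi$, we get $\vol Y\le Cm$.

There are at most $Cm$ Margulis tubes of radius at least 5. Shrink each one by a
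distance between 1 and 2 to a tube $U$. Outside these tubes the injectivity radius
has a universal lower bound, and the areas of the tori $\partial U$ add up to at
most $Cm$. Let $L_U$ be the length of the curves in $X$ that map to $\partial U$.
By the coarea formula we can choose the radii so that $\sum L_U\le Cm$. Let
$\ell_U$ be the length of the meridian of $U$. We claim that
\begin{equation}
\sum_U\log(1+\ell_U)\le Cm. \label{eqmer}
\end{equation}

Fix a lift $\widetilde U$, with stabilizer $\langle\gamma\rangle$. Call the
intersections of $\widetilde U$ with lifted triangles {\em patches}, and those
with lifted edges {\em segments}. All of them are convex. They generate free
$\Z[\gamma^{\pm1}]$-modules of finite rank, with a boundary map taken modulo
$\partial\widetilde U$. For a chain of patches, let $\iota$ be its intersection
number with the axis of $\gamma$.

Let $Z'$ be the sum of the translates $g^{-1}Z$ that meet $\widetilde U$, one for
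each coset $g\langle\gamma\rangle$. The cycle of patches
$c=\partial Z'\cap\widetilde U$ vanishes modulo $\gamma-1$, because $z$ is a cycle.
Thus $c=(\gamma-1)c'$, and $c'$ is also a cycle. The axis meets $Z'$ in a 1-chain
whose signed length is $d$ times the translation length of $\gamma$. The boundary
of this 1-chain is $\gamma-1$ applied to the intersection of $c'$ with the axis.
Hence $\iota(c')=\pm d\ne0$.

Now pass to $\gamma$-orbits. The boundary map becomes a finite matrix, and $\iota$
is non-zero on its kernel. So $\iota$ is non-zero on some primitive integer kernel
vector $v$ of minimal support. Let $h_U$ be the number of orbits of patches that
meet all three sides of their triangle. A triangle cannot contain two disjoint
connected sets that each meet all three sides, so $\sum h_U\le Cm$. These $h_U$
columns have $\ell^1$-norm at most 3. The other columns have norm at most 2, and
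they form the incidence matrix of a signed graph.

If $v$ uses none of the $h_U$ columns, its entries are at most 2. Otherwise, by
minimality, the graph columns that it uses are independent, and each component of
their graph meets one of the $h_U$ columns. This graph thus has at most $3h_U$
components, each with at most one cycle, and its minors are at most $2^{3h_U}$.
Expanding along the remaining columns, Cramer's rule bounds the entries of $v$ by
$24^{h_U}$. The boundary of $v$ on $\partial U$ is homologous to $\iota(v)$
meridians. Therefore $\ell_U\le2\cdot24^{h_U}L_U$, which gives (\ref{eqmer}).

Cover the complement $Y_0$ of the tubes by at most $Cm$ convex balls of a fixed
small radius, with bounded overlap. The nerve gives a presentation of length at
most $Cm$ for the group of their union. A reduced basis $a,b$ of the flat torus
$\partial U$ consists of words of length at most $C$ times its area. The meridian
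is $a^xb^y$ with $|x|,|y|\le C\ell_U$. Add these meridians as relators, writing the
powers by repeated squaring with new generators. By (\ref{eqmer}), the resulting
group $H'$ has a presentation of length at most $Cm$, which we may take to have
relators of length at most 3. Since $\pi_1(Y)$ is $\pi_1(Y_0)$ modulo the
meridians, it is a retract of $H'$.

There are at most $e^{Cm\log m}$ such presentations. For each one, the real
algebraic set $\mathrm{Hom}(H',SO(3,1))$ has at most $C^m$ components \cite{Mi}.
Suppose that the retractions onto two lattices $\Gamma$ and $\Gamma'$ lie in the
same component. By Weil rigidity, the conjugates of the inclusion of $\Gamma$ form
an open and closed set of representations. So $\Gamma\to H'\to\Gamma'$ is conjugate
to the inclusion. Thus each lattice is conjugate into the other, and the two
manifolds are isometric. This proves Lemma~\ref{lhyp}.

\section{Sites}

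In this section we show that most based knots have many inequivalent places in
which to put a plug.

Let $W$ be an admissible marked knot with $r$ marks besides $B_0$, and fix a
diagram of it. Let $F$ be a knot obtained by putting $\Theta$ in $B_0$ and either
$I$ or $\Theta$ in each other mark. Choose a base point on $F$ in $B_0$. Let $O(F)$
be the knot group modulo $\mu^4$, where $\mu$ is the meridian. An oriented arc $x$
gives an element $g_x\in O(F)$: follow the knot from the base point to the first
end of $x$, cross $x$, and return backwards along the knot. The double coset
$\mm g_x\mm$ is well defined and is natural under symmetries. If $x$ lies in a ball
that misses the base point and meets $F$ in an unknotted arc, then $g_x\in\mm$.

The exterior of $F$ is built from its boundary by attaching a vertical arc at each
crossing, a 2-cell for each face, and two 3-cells. Using further arcs, cut the
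2-cells into {\em cells} with at most three arcs on the boundary. We can arrange
that all but $C(r+1)$ {\em exceptional} cells lie outside the marks and do not
depend on the filling. Then $O(F)$ is generated by $\mu$, a longitude $l$, and the
$g_x$. The relators are $\mu^4$, $[\mu,l]$, and one of bounded length for each
cell. For a cell that is not exceptional, the relator consists of the
$g_x^{\pm1}$ of its arcs separated by powers of $\mu$.

In each non-exceptional cell with at least two non-trivial arcs, choose a corner
between two such arcs. These corners are the {\em sites}. To mark a site, push
copies of its two arcs into the cell, make their ends at the corner very close
together on the knot, and mark both. Any set of sites can be marked at once, with
each such pair of ends consecutive along the knot. The {\em type} of a site is the
equivalence class of the resulting marked knot, with the two new marks and the two
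consecutive ends labelled. If two sites have the same type, then a symmetry of $W$
carries the arcs of one to the arcs of the other.

Let $K$ be the based knot obtained from $W$ by forgetting the marks other than
$B_0$. Since $\widehat K$ is prime, no disc that meets it at most once compresses a
JSJ torus. So these tori split $O(\widehat K)$. Let $o$ be the root vertex of the
Bass--Serre tree fixed by $\mu$ and $l$. An arc $x$ {\em crosses} a piece if the
geodesic $[o,g_xo]$ passes through a lift of it. Since the $g_x$ generate along
with $\mu$ and $l$, every leaf is crossed by some arc of the diagram outside $B_0$.
Such an arc is non-trivial, and no homotopy moves it off that leaf.

\begin{lemma} If the sites of $W$ have $m$ types, then the symmetries of $W$ have
at most $4m+C(r+1)$ orbits on the leaves of $\widehat K$. \label{lorbit}
\end{lemma}

Map the universal cover of the presentation complex to the tree by $g\mapsto go$ on
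vertices. Let $w$ be a lift of a leaf, and color $g$ by the edge at $w$ that points
towards $go$. We claim that some cell has three colors.

If not, each cell has zero or two edges whose ends have different colors. Joining
their midpoints gives disjoint tracks in the sense of Dunwoody \cite{Du}. Each
track separates, so they are dual to a tree on which the group $O_w$ of the leaf
acts. A vertex stabilizer fixes a color, so it lies in a conjugate of the boundary
group $\Z^2$ of the leaf. An edge stabilizer preserves a pair of colors.

If the leaf is hyperbolic, the edge stabilizers are trivial. This is impossible,
because $O_w$ is non-abelian and freely indecomposable. If the leaf is a torus knot
exterior, let $a$ be an exceptional fiber of odd order $p\ge3$, so that $a^p$
generates the center. If $a^p$ has no fixed point, then $O_w$ preserves its axis
and is solvable, which is false. Otherwise $a^2$ fixes a vertex and lies in a
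boundary group. But $a^2$ has order $p$ modulo the center, while a boundary group
is infinite cyclic modulo the center. This proves the claim.

Thus every leaf occurs as the center of the tripod spanned by some cell. The
exceptional cells account for at most $C(r+1)$ leaves. Any other cell that spans a
tripod has a site, with arcs $x,x'$ directed away from the corner. Its center is
among the centers of the triples $(o,g_xo,\mu^jg_{x'}o)$, which give at most four
pieces. Sites of the same type give sets of pieces that differ by a symmetry. This
proves Lemma~\ref{lorbit}.

\begin{lemma} For every $M\ge1$ and all large $n$, the following holds for all but
$\exp(n^{0.9})$ based knots $K$ of size at most $n$. There are an integer $k$ with
$n^{0.6}\le k\le n^{0.7}$ and an admissible marked knot $W$, obtained by adding at
most $k$ marks to $K$, with a diagram of at most $n+Ck$ crossings whose sites have
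at least $\max(Mk,N/C)$ types. Here $N$ is the number of plugs of $K$, and $C$ does
not depend on $M$. \label{ltypes}
\end{lemma}

A symmetry fixes each plug, because the plugs are ordered along the knot. Each plug
contains a leaf. So Lemma~\ref{lorbit} gives $N\le4m+Ck$, and it is enough to
achieve $m\ge Mk$.

In the tree of $\widehat K$, keep one child of each oriented knot type in each slot,
and discard the other children with their descendants. Let $K^\flat$ be obtained
from $\widehat K$ by untying the discarded children of kept vertices. Let $A$ be an
integer that is large compared with $M$, and let $k_1=\lceil n^{0.6}\rceil$.

\medskip\noindent{\bf Case 1: there are at least $(A2^A+1)k_1$ kept leaves.}
We first choose at most $k_1$ kept leaves so that the subtree which they span with
the root has at least $Ak_1$ kept children outside it. Call a kept vertex
{\em big} if at least $2^A$ kept leaves lie below it. Suppose that there are $k_1$
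minimal big vertices. From each, descend by always taking a child with the most
kept leaves. A vertex with $d$ kept children divides the number of leaves by at
most $2^{d-1}$ and leaves $d-1$ children outside, so each descent leaves at least
$A$. If there are fewer minimal big vertices, choose a leaf below each. Then no
outside child is big, so again there are at least $Ak_1$ of them.

For each chosen leaf, mark an arc that crosses it. This gives $W$, with $k=k_1$. A
symmetry of $W$ preserves $\mm g_x\mm$ for each marked arc $x$. So it has a lift
that fixes $[o,g_xo]$, and it fixes every vertex of our subtree.

At the root, a symmetry fixes every slot by Lemma~\ref{lrigid}. At any other
hyperbolic vertex of the subtree, the symmetries induce isometries with lifts to
$\HH^3$ that fix two given parabolic points. These lifts form a group of order at
most 6. So an orbit contains at most 6 slots. Within a slot, it contains at most
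two kept children, of types $J$ and $-J$. Leaves below inequivalent outside
children are inequivalent. Hence there are at least $Ak/12$ orbits of leaves, and
Lemma~\ref{lorbit} gives $m\ge Mk$.

\medskip\noindent{\bf Case 2: there are fewer kept leaves.}
Let $k=\lfloor n^{0.7}\rfloor$. The images of the generators of $O(\widehat K)$
generate $O(K^\flat)$. So for each kept leaf we can mark an arc whose image in
$O(K^\flat)$ crosses that leaf. This gives $W=W_0$, with at most $k$ new marks.
Suppose that its sites have fewer than $Mk$ types. We will show that $K$ is one of
at most $\exp(n^{0.9})$ based knots.

Given $W_i$, let $F_i$ be the knot with $\Theta$ in every mark. Let $K_i$ be the
knot with $\Theta$ in $B_0$ and $I$ in the other marks. If $F_i$ is not hyperbolic,
untie the exteriors in all slots of its root piece. They miss the marks by
Lemma~\ref{lrigid}, so this gives a marked knot $W_{i+1}$. We claim inductively
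that $W_i$ is admissible, that $K_i$ is obtained from $K^\flat$ by adding summands
to slots, and that the untying map from the group of $\widehat K$ to that of
$K^\flat$ factors through the group of $K_i$.

Untie one exterior $X$ at a time, and regard it as lying in the exterior of $K_i$.
If $\partial X$ compresses there, then $\pi_1(X)$ maps trivially, and untying
changes neither the knot nor its group. The torus $\partial X$ is not boundary
parallel, because $B_0$ lies outside $X$ and carries a group with non-abelian image
in the group of $K^\flat$. If $\partial X$ is essential, then $X$ contains no kept
leaf, since the marked arcs miss $X$. By (a), $X$ either lies inside an added
summand or is the exterior of a sum of added summands. In all cases the assertions
about $K_i$ persist. In particular $K_{i+1}$ is prime. A ball that meets it in an
unknotted arc cannot contain $B_0$, whose group has non-abelian image. It then
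cannot contain another mark, whose arc crosses a leaf of $K^\flat$. So $W_{i+1}$ is
admissible, and the claim follows.

The exterior of $F_{i+1}$ is a Dehn filling of the hyperbolic root piece of $F_i$,
so it has smaller Gromov norm. These norms are well ordered \cite{Th}. Hence the
process stops at a hyperbolic knot $F=F_j$.

By Lemma~\ref{lrigid}, a symmetry of $W$ is the identity on the root group of
$F_0$. It therefore preserves the group in each slot and is the identity on its
abelianization. So the map $O(F_0)\to O(F)$ is invariant under symmetries. It
follows that the type of a site determines the images in $O(F)$ of the double
cosets of its two arcs. Each double coset has at most 16 elements, and the relator
of the cell determines the image of a third arc from these and the exponents of
$\mu$. In a non-exceptional cell without a site, every $g_x$ lies in $\mm$.

In the presentation of $O(F_0)$, identify generators that have the same image in
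$O(F)$, and delete repeated relators. We obtain a group $H$ with a presentation of
length at most $CMk$ and a factorization
$$O(F_0)\longrightarrow H\longrightarrow O(F).$$
Pass to the kernels of the maps to $\Z/4$. The outer groups become those of the
4-fold cyclic branched covers of $F_0$ and $F$, which are related by a degree one
map. The cover $Y$ of $F$ is hyperbolic by the orbifold theorem, and its deck
group acts by isometries \cite{BP}. Since $Y$ is aspherical, the degree one map
factors up to homotopy through the classifying space of the index 4 subgroup of
$H$. So Lemma~\ref{lhyp} applies. There are at most $\exp(CMk\log n)$
possibilities for $Y$, and each has at most $CMk$ isometries. The same bound
therefore holds for $F$, with a larger $C$.

The groups of $F$ and $K_j$ are quotients of groups of rank at most $Cn$, so (d)
applies to both. We recover $K_j$ from $F$ by locating at most $k+1$ marks among at
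most $Cn$ copies of $\Theta$. We recover $K^\flat$ from $K_j$ by locating at most
$k$ kept leaves among at most $Cn$ leaves. To recover $\widehat K$, we need the
multiplicity of each kept vertex in its slot. The product of the multiplicities
along a path from the root is at most $Cn$. So at most $Ck\log n$ of them exceed 1,
and each of those is specified by two numbers that are at most $Cn$. Finally, we
locate $B_0$. In all there are at most $\exp(CMk\log^2n)\le\exp(n^{0.9})$
possibilities for $K$. This proves Lemma~\ref{ltypes}.

\section{Skeletons}

\begin{lemma} For all large $n$, $q_n\le\lambda^n\exp(-n^{0.6})$. \label{lgain}
\end{lemma}

We need a form of the isoperimetric inequality for faces of a cube \cite{BR}: a
subset $A$ of a cube contains at most $|A|\binom{\lfloor\log_2|A|\rfloor}{s}$ faces
of dimension $s$. Indeed, pushing $A$ down in one coordinate at a time loses no
faces. In the resulting down-set, each point has at most $\log_2|A|$ coordinates
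in the upper position, and a face is determined by its top point and $s$ of these
coordinates.

Choose one based knot of size at most $n$ for each skeleton. Let $M$ be a large
constant, and discard the exceptions to Lemma~\ref{ltypes}. Sort the remaining
knots by $k$, by $N$, and by the number $r$ of marks added to form $W$. There are
at most $Cn^3$ classes. Consider one class, with $Q$ members. Each member has at
least $yk$ types of sites, where $y=\max(M,N/(Ck))$.

Mark $k$ sites of distinct types in $W$. The set of types can be chosen in at least
$y^k$ ways. The result is an admissible marked knot $Z$ of size at most $n+Ck$,
with $s=r+2k\le3k$ marks besides the base. It determines $K$. It also determines
the set of types, once we label the old marks and the pairs of consecutive ends,
which takes one of at most $C^k$ choices. So we obtain at least $Q(y/C)^k$ distinct
marked knots $Z$.

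Fill the $s$ marks of $Z$ with $G_1$ and $G_2$ in all ways. This gives based knots
of size at most $n+Ck$ with a common skeleton $U$. Their other plugs miss the $s$
marks and so are plugs of $K$. Thus $U$ has at most $N+s$ marks besides the base,
and the words of these based knots form a face of dimension $s$ in a cube.

The skeleton $U$ and the set of $s$ free coordinates determine $Z$. To see this,
fill those $s$ marks of $U$ with $I$ and the others with $G_1$. The result differs
from $K$ by changing plugs, so its skeleton identifies $K$ among our
representatives. The word of $K$ then gives the correct type for each of the other
marks.

Fix $U$. Let $x$ be the number of $Z$ that give $U$, and let $A$ be the union of
their faces. Then $x\le\binom{N+s}{s}\le(Cy)^s$, so
$\log_2|A|\le s+\log_2x\le Cs\log y$. The inequality for faces gives
$x\le|A|(C\log y)^s$. Summing over $U$ and using Lemma~\ref{lgrowth},
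$$Q\left(\frac{y}{C\log^3y}\right)^k\le b_{n+Ck}\le Cn\lambda^{n+Ck}.$$
The constants do not depend on $M$, and $y\ge M$. So for $M$ large we get
$Q\le Cn\lambda^ne^{-2k}$. Hence
$$q_n\le Cn^4\lambda^n\exp(-2n^{0.6})+\exp(n^{0.9}),$$
which proves Lemma~\ref{lgain}.

\section{Walls} \label{swall}

Cutting a diagram in two will cost a factor of $\exp(C\sqrt n\log n)$, which is
less than the gain in Lemma~\ref{lgain}. Repeated cutting will turn that gain into
an exponential one.

Let $T$ be an oriented tangle in a ball, drawn in a disc, with $b\ge4$ ends and no
closed components. It may contain marks. Extend its ends outwards, and cross them
by two concentric oriented circles. Beyond the circles, join incoming to outgoing
ends by disjoint arcs. Make each of the $2b$ intersection points a mark. These
marks and the planar edges between them form the {\em wall}. Its faces fill a disc,
whose neighborhood is the ball complementary to $T$.

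The wall and the strands of $T$ form a connected graph with two incoming and two
outgoing edges at each vertex. Using an Eulerian circuit, parametrize the wall
marks so that the whole is a marked knot $\overline T$. If $T$ has no base, use a
wall mark as the base. The wall costs at most $Cb$ crossings, and there are at most
$C^b$ choices for it.

\begin{lemma} \label{lwall}
{\rm (i)} A sphere that misses the marks and meets $\overline T$ twice either
bounds a trivial ball or can be isotoped into the ball of $T$.

{\rm (ii)} Disjoint copies of $G_1$ and $G_2$ that miss the marks and have
incompressible boundaries can be isotoped into the ball of $T$.

{\rm (iii)} Let $T$ and $T'$ have the same wall. If an equivalence from
$\overline T$ to $\overline{T'}$ is the identity on the wall marks, then $T$ and
$T'$ are equivalent relative to the boundary.
\end{lemma}

The complement of the knot and the marks is irreducible. Also, no sphere meets the
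knot once. So a sphere as in (i) or (ii) that misses the wall can be moved off its
faces by an innermost circle argument.

The two circles and the $b\ge4$ edges between them ensure that no set of two edges
separates the wall marks. So a sphere as in (i) has all wall marks on one side. If
it meets the wall, it cuts off part of a single edge. That edge lies on a planar
cycle, so the sphere bounds a trivial ball. This gives (i).

The wall is strongly connected as a directed graph. So each of its edges lies on a
directed simple cycle, which is planar and hence unknotted. By $(*)$, no copy of
$G_i$ meets such a cycle. This gives (ii).

For (iii), isotope the equivalence to be the identity on the wall. Near each edge
$e$ it is a twist by some integer $t_e$. The boundary of a face, pushed into the
face, bounds a disc in the complement, and so does its image. Therefore
$\sum\pm t_e\mu_e$, taken over the edges of that face, is null-homologous, where
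$\mu_e$ is the meridian of $e$. The wall stays connected when we delete the edges
of a face. So each of them lies on a cycle that avoids the others, and linking with
this cycle gives $t_e=0$. Now the faces and their images are disjoint systems of
discs with the same boundary. By irreducibility we can make the equivalence the
identity on the faces, and then on the complementary ball. This proves
Lemma~\ref{lwall}.

We return to Theorem~\ref{thmain}. Let $K$ be a based knot of size at most $n$, and
take a minimal diagram, with $B_0$ as a vertex. This planar graph is 2-connected,
since it has no nugatory crossing and $\partial B_0$ is incompressible. By the
planar separator theorem \cite{LT}, its carving width is at most $C\sqrt n$. By
Seymour and Thomas \cite{ST}, a 2-connected graph has an optimal carving in which
both sides of every cut are connected. In other words, we can split the set of
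crossings repeatedly in two, down to single crossings, so that each set $X$ which
occurs is cut off by a simple closed curve meeting at most $C\sqrt n$ edges.

Call $X$ {\em idle} if the Wirtinger generators of all edges at its crossings are
equal in the group of $\widehat K$. If the tangle containing $X$ lies in a trivial
ball, then $X$ is idle. Fix a small $\epsilon>0$, and call $X$ {\em balanced} if
$\epsilon n\le|X|\le(1-\epsilon)n$.

Suppose first that every balanced set is idle. By descending to a minimal set with
more than $(1-\epsilon)n$ crossings, if there is one, we find at most two idle sets
that contain all but $3\epsilon n$ crossings. Contract each of them to a vertex and
delete its internal edges. We get a decorated planar map with at most
$C(\epsilon n+\sqrt n)$ edges. It presents the group of $\widehat K$, with all
generators at a contracted vertex set equal. A prime knot is determined by its
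group up to reflection and inversion \cite{Whi,GL}. So there are at most
$CnC^{\epsilon n+\sqrt n}$ such based knots. We choose $\epsilon$ so that this is
at most $\lambda^{n/2}$ for large $n$.

Otherwise, cut $K$ along the curve of a balanced set $X$ that is not idle. We get
two tangles with $b\le C\sqrt n$ ends, and with at most $n_1=|X|$ and $n_2=n-n_1$
crossings. Here $b\ge4$, since $b=2$ would put $X$ in a trivial ball. Close each
tangle with a wall.

Both closures are admissible. By Lemma~\ref{lwall}(i), it is enough to consider a
sphere inside one of the tangles. It bounds a trivial ball for $K$. If that ball is
not inside the tangle, then it contains the other tangle. This is impossible,
because one tangle contains $B_0$ and the other is not idle.

Fill the wall marks, other than a base, with $G_1$. We obtain based knots of size
at most $n_i'=n_i+\lceil C\sqrt n\rceil$. By parts (ii) and (iii) of
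Lemma~\ref{lwall}, each tangle is determined up to changing plugs by three things:
the skeleton of its closure, the choice of wall, and the positions of the wall
marks in that skeleton. The two tangles, up to changing plugs, determine the
skeleton of $K$. With $a_n=q_n/\lambda^n$, we conclude that for large $n$,
\begin{equation}
a_n\le\lambda^{-n/2}+e^{C\sqrt n\log n}\max a_{n_1'}a_{n_2'}, \label{eqrec}
\end{equation}
where the maximum is over $n_1+n_2=n$ with $n_1,n_2\ge\epsilon n$.

We claim that for some $\delta>0$ and all large $n$,
$$a_n\le\exp(-\delta n-n^{0.55}).$$
Take $n_0$ large. By Lemma~\ref{lgain}, we can choose
$\delta<\frac14\log\lambda$ so that the claim holds for
$n_0\le n\le n_0/\epsilon$. For larger $n$ we have $n_0\le n_i'<n$, and
$$n_1^{0.55}+n_2^{0.55}\ge(1+\eta)n^{0.55}$$
for a constant $\eta>0$. The surplus $\eta n^{0.55}$ exceeds $C\sqrt n\log n+1$, so
(\ref{eqrec}) gives the claim by induction.

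Thus $q_n\le(\lambda e^{-\delta})^n$ for large $n$. By Lemma~\ref{lgrowth},
Theorem~\ref{thmain} holds with any $\theta$ between $e^{-\delta}$ and 1.

\section{Vassiliev invariants}

Finally, we prove Theorem~\ref{thtangle}. Suppose that the Vassiliev invariants in
question distinguish all oriented knots. Let $T$ and $T'$ be oriented tangles,
without closed components, that have the same ends and the same invariants. The
invariants of order zero show that they connect their ends in the same way.
Deleting strands and closing up with a fixed tangle both pull Vassiliev invariants
back to Vassiliev invariants. So corresponding strands have the same knot type, and
corresponding closures are the same knot. This settles the case of one strand.

With more strands, write $T$ and $T'$ as tangles $T_0$ and $T_0'$ without local
knots, with local knots tied in their strands. Close $T_0$ and $T_0'$ with the same
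wall. The closures are admissible by Lemma~\ref{lwall}(i). Outside the wall marks,
their orbifolds have finitely many hyperbolic pieces, as do the orbifolds of the
prime local knots. Varying the slopes in the construction of $\Theta$ gives
infinitely many rigid hyperbolic tangles. Fill the wall marks with such tangles,
no two isometric and none isometric to any of those pieces.

The knots obtained in this way from $T$ and $T'$ are equal. Each has exactly one
prime summand that contains the fillings, namely the closure of $T_0$ or of $T_0'$.
By (c) and rigidity, an equivalence between these summands can be made the identity
on the wall marks. So $T_0=T_0'$ by Lemma~\ref{lwall}(iii). Since corresponding
strands of $T$ and $T'$ have the same knot type, unique factorization shows that
they carry the same local knots. Hence $T=T'$, which proves
Theorem~\ref{thtangle}.

\end{document}
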